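\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator*{\Lim}{Lim}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}

\title{Spectra of Subhomogeneous C*-Algebras Characterised}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a second countable space is the spectrum of a separable subhomogeneous C*-algebra iff its limits can be counted with multiplicities obeying a chain rule, iff it is the orbit space of a principal \'etale groupoid with uniformly finite orbits. We also determine the trace simplices of separable unital subhomogeneous C*-algebras.
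\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

By Gelfand's theorem, the spectra of commutative C*-algebras are exactly the locally compact Hausdorff spaces. Non-commutative spectra are usually not Hausdorff, and the study of the spaces that can occur goes back to Kaplansky and Fell (see \cite{Kaplansky}, \cite{Fell60} and \cite[Chapters 3 and 4]{Dixmier}). Characterisations have since been found for several classes of separable algebras, notably AF algebras (see \cite{BratteliElliott}), nuclear algebras (see \cite{HarnischKirchberg}) and Fell algebras (see \cite{CHR}).

Missing from this list are the subhomogeneous algebras, i.e.\ those whose irreducible representations have bounded finite dimension. Their structure has been described by Vasil'ev \cite{Vasilev}, Phillips \cite{Phillips} and Niemiec \cite{Niemiec}, building on the bundle picture of homogeneous algebras in \cite{Fell61} and \cite{TomiyamaTakesaki}. However, these descriptions take as input the representations along which the homogeneous pieces are glued. They do not tell us whether a given space admits any such gluing. As far as we know, this realisation problem has remained open outside the locally Hausdorff case. Here we solve it for all separable subhomogeneous algebras.

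A limit of $n$-dimensional irreducible representations splits into irreducibles, so each limit point in the spectrum comes with a multiplicity. These multiplicities obey a chain rule for iterated limits, and we prove that the existence of such numbers is the only requirement. One might expect further conditions from bundle theory, and prescribed multiplicities can indeed fail to come from any unital algebra, for a Borsuk--Ulam type reason. Nevertheless, all obstructions of this kind can be removed by rescaling the multiplicities, which leaves the space unchanged.

\subsection*{Outline}

In \S\ref{MF} we define multiplicity functions and obtain them from both algebras and groupoids. In \S\ref{DS} we use them to replace a non-Hausdorff space by finitely many compact metrisable spaces of divisors. The main work is in \S\ref{WG}, where Theorem \ref{Embedding} represents divisors continuously by finite weighted graphs whose components have no symmetries. Moving a root around these graphs then yields a principal \'etale groupoid in \S\ref{RG}.

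The characterisation of spectra is Theorem \ref{Main} in \S\ref{Sp}. It is followed by examples showing that multiplicity functions need not exist and that the rescaling can not be avoided. In \S\ref{Tr} we characterise the trace simplices, in Theorem \ref{Simplices}. The construction in \S\ref{DS}--\S\ref{RG} is purely topological and combinatorial, and can be read without any knowledge of operator algebras.

The table below places our result beside the earlier ones. All algebras in it are separable and all spaces are second countable.

\begin{center}\small
\begin{tabular}{l|l|l}
Algebras & Primitive Ideal Spaces & Source\\ \hline
Commutative & Locally compact Hausdorff & Gelfand\\
AF & Sober with a compact open basis & \cite{BratteliElliott}\\
Fell & Locally compact locally Hausdorff & \cite{CHR}\\
Subhomogeneous & Admitting a multiplicity function & Theorem \ref{Main}
\end{tabular}
\end{center}

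\section{Multiplicity Functions}\label{MF}

A topology is determined by the limits of its ultrafilters. We refine this information by counting each limit a certain number of times.

Let $\N[X]$ denote the free commutative monoid on a set $X$. We call its elements \emph{divisors} and say $x$ \emph{occurs} in a divisor if its coefficient is non-zero. Let $\beta X$ denote the ultrafilters on the set $X$ and let $\dot{x}$ be the principal ultrafilter at $x$. Given an ultrafilter $\U$ on an index set $I$ and families $(x_i)$ in $X$ and $(\V_i)$ in $\beta X$, we write
\begin{align*}
x_*\U&=\{S\subseteq X:x_i\in S\text{ for $\U$-almost all }i\},\\
\lim\nolimits_\U\V_i&=\{S\subseteq X:S\in\V_i\text{ for $\U$-almost all }i\}.
\end{align*}
Any \emph{degree} function $d:X\to\{1,\ldots,N\}$ extends additively to $\N[X]$. It also takes a single value $d(\V)$ almost everywhere with respect to any $\V\in\beta X$.

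Now say we are also given $m:\beta X\to\N[X]$. If $(D_i)$ are divisors of bounded degree then, for some $k$, we can write $D_i=x^1_i+\cdots+x^k_i$ for $\U$-almost all $i$. We define
\[\Lim_\U D_i=m(x^1_*\U)+\cdots+m(x^k_*\U).\]
Two such enumerations differ by a fixed permutation for $\U$-almost all $i$, so $\Lim$ is well defined. It is also additive.

\begin{dfn}
A \emph{multiplicity function} on a topological space $X$ is a map $m:\beta X\to\N[X]$, together with a degree $d:X\to\{1,\ldots,N\}$ for some $N$, such that the following always hold.
\begin{gather}
\label{Point}\tag{Point}m(\dot{x})=x.\\
\label{Support}\tag{Support}x\text{ occurs in }m(\V)\qquad\Leftrightarrow\qquad\V\to x.\\
\label{Degree}\tag{Degree}d(m(\V))\leq d(\V).\\
\label{Chain}\tag{Chain Rule}m(\lim\nolimits_\U\V_i)=\Lim_\U m(\V_i).
\end{gather}
We call $m$ \emph{conservative} if equality always holds in \eqref{Degree}.
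\end{dfn}

\begin{rmk}
One can picture $x$ as a particle of mass $d(x)$. In the limit it may break into pieces, some of which may escape to infinity. Then \eqref{Chain} says that an iterated limit can be computed by following each piece separately.
\end{rmk}

In practice, \eqref{Chain} comes from linear algebra.

\begin{lem}\label{Functionals}
Let $(\tau_x)_{x\in X}$ be linearly independent functionals on a vector space, and extend $x\mapsto\tau_x$ additively to $\N[X]$. Say $m$ satisfies \eqref{Degree} and $\lim_\V\tau_x=\tau_{m(\V)}$ pointwise, for all $\V\in\beta X$. Then $m$ satisfies \eqref{Point} and \eqref{Chain} and, for divisors of bounded degree,
\begin{equation}\label{tauLim}
\tau_{\Lim_\U D_i}=\lim\nolimits_\U\tau_{D_i}.
\end{equation}
\end{lem}

\begin{proof}
Adding up the limits of the individual terms gives \eqref{tauLim}. Thus, for $\V=\lim_\U\V_i$,
\[\tau_{m(\V)}=\lim\nolimits_\U\lim\nolimits_{\V_i}\tau_x=\lim\nolimits_\U\tau_{m(\V_i)}=\tau_{\Lim_\U m(\V_i)}.\]
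Also $\tau_{m(\dot x)}=\tau_x$. Now use the fact that $D\mapsto\tau_D$ is injective.
\end{proof}

Recall that the \emph{spectrum} $\widehat{A}$ of a C*-algebra $A$ consists of the equivalence classes $x$ of irreducible representations $\pi_x$, with the topology generated by the sets $\{x:\pi_x(a)\neq0\}$, for $a\in A$.

\begin{prp}\label{AlgebraMult}
The spectrum of a subhomogeneous C*-algebra $A$ has a multiplicity function, which is conservative if $A$ is unital.
\end{prp}

\begin{proof}
Let $d(x)=\dim\pi_x$, view $\pi_x$ as a map into the $d(x)\times d(x)$ matrices and let $\tau_x=\mathrm{Tr}\circ\pi_x$. For distinct $x_1,\ldots,x_k$, the sum of the $\pi_{x_j}$ maps $A$ onto the direct sum of the corresponding matrix algebras. In particular, the $\tau_x$ are linearly independent.

For any $\V$, the pointwise limit $\pi=\lim_\V\pi_x$ is a possibly degenerate representation of dimension $d(\V)$, which is unital if $A$ is. Let $m(\V)$ be the sum of its irreducible summands, counted with multiplicity. By Lemma \ref{Functionals}, only \eqref{Support} is left to check.

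If $y$ occurs in $m(\V)$ then $\|\pi_y(a)\|\leq\lim_\V\|\pi_x(a)\|$, for all $a\in A$, so $\V\to y$. If not, we have positive $a$ with $\pi_y(a)=1$ and $\pi(a)=0$. Then $(a-\frac12)_+$ is non-zero at $y$ but zero at $\V$-almost all $x$, so $\V\not\to y$.
\end{proof}

These are instances of the multiplicities relative to a net studied in \cite{ArchboldSpielberg}.

Our \'etale groupoids always have second countable locally compact Hausdorff unit spaces, although the groupoids themselves need not be Hausdorff. Orbits are \emph{uniformly finite} if their sizes have a finite bound. Note that the quotient map onto the orbit space is open.

\begin{prp}\label{GroupoidMult}
Say an \'etale groupoid with unit space $P$ has uniformly finite orbits, and let $\tau_x$ be counting measure on the orbit $x$. Then the orbit space has a multiplicity function with $d(x)=|x|$ and $\lim_\V\tau_x=\tau_{m(\V)}$ on $C_c(P)$. It is conservative if $P$ is compact.
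\end{prp}

\begin{proof}
Enumerating each orbit and taking limits in the one point compactification of $P$, we see that $\nu=\lim_\V\tau_x$ is a sum of at most $d(\V)$ unit point masses. There are exactly $d(\V)$ if $P$ is compact.

Any two points $p$ and $p'$ of one orbit are related by a homeomorphism $\theta:O\to O'$ of open neighbourhoods which comes from a bisection. For $f\in C_c(O')$ we have $\tau_x(f\circ\theta)=\tau_x(f)$, for all $x$, so the same is true of $\nu$. Thus $\nu(\{p\})=\nu(\{p'\})$, which shows that $\nu=\tau_{m(\V)}$ for some divisor $m(\V)$. Again Lemma \ref{Functionals} leaves only \eqref{Support}.

Take $p$ in an orbit $y$. If $\nu(\{p\})>0$ then $\V$-almost all orbits meet any given neighbourhood of $p$, so $\V\to y$. Otherwise, take non-negative $f\in C_c(P)$ with $\nu(f)=0$ and $f=1$ on some open $O\ni p$. Then $\V$-almost all orbits miss $O$, so $\V\not\to y$.
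\end{proof}

\section{Divisor Systems}\label{DS}

An ultrafilter may have several limit points, but a multiplicity function assigns it just one divisor. So we can hope to regain the Hausdorff property by passing from points to divisors.

\begin{dfn}
A \emph{divisor system} on a set $Y$ consists of a degree $d:Y\to\{1,\ldots,N\}$ and a compact metrisable topology on each of the sets
\[M_n=\{D\in\N[Y]:d(D)=n\},\qquad1\leq n\leq N,\]
such that addition $M_k\times M_l\to M_{k+l}$ is continuous whenever $k+l\leq N$.
\end{dfn}

We write $Y_n=Y\cap M_n$. Its complement
\begin{equation}\label{Decomposable}
M_n\setminus Y_n=\bigcup_{0<l<n}(M_l+M_{n-l})
\end{equation}
is closed in $M_n$. Any $\V\in\beta Y$ concentrates on $Y_n$, for $n=d(\V)$, and so has a unique \emph{limit divisor} in $M_n$.

\begin{rmk}
The model here is the space of $n$-dimensional unital representations modulo unitary equivalence. Niemiec's towers in \cite{Niemiec} retain the representations themselves, with their unitary actions, and so determine an algebra. A divisor system retains only the orbit spaces.
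\end{rmk}

We use Manes' theorem from \cite{Manes} in the following form. Say $\xi:\beta S\to S$ satisfies $\xi(\dot s)=s$ and $\xi(\lim_\U\W_i)=\xi(s_*\U)$, where $s_i=\xi(\W_i)$, for all $\U$ and all $(\W_i)$ in $\beta S$. Then $\xi$ is the limit map of a compact Hausdorff topology on $S$.

\begin{prp}\label{SystemExists}
Say a second countable space $X$ has a multiplicity function $m$. Then there is a divisor system on $Y=X\sqcup\{\infty\}$ such that each $\V\in\beta X$ converges precisely to the points of $X$ occurring in its limit divisor. If $m$ is conservative then we can instead take $Y=X$, with limits in $M_n$ given by $\Lim$.
\end{prp}

\begin{proof}
If $m$ is not conservative, set $d(\infty)=1$ and $m(\dot\infty)=\infty$, and add to each other $m(\V)$ the multiple of $\infty$ which raises its degree to $d(\V)$. The two sides of \eqref{Chain} still have the same coefficients on $X$. As they now have the same degree, they also agree at $\infty$. So in either case $m$ is conservative on $Y$ and satisfies \eqref{Point} and \eqref{Chain}.

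Define $\xi:\beta M_n\to M_n$ by $\xi(\W)=\Lim_\W D$. By \eqref{Point}, $\xi(\dot D)=D$. Fix an enumeration $s^1(D),s^2(D),\ldots$ of the terms of each $D\in M_n$ and say $\W=\lim_\U\W_i$. For some $k$, both $\W$ and $\U$-almost all $\W_i$ concentrate on divisors with $k$ terms. Then $s^j_*\W=\lim_\U s^j_*\W_i$, for $j\leq k$, so \eqref{Chain} yields
\[\xi(\W)=\sum_jm(s^j_*\W)=\sum_j\Lim_\U m(s^j_*\W_i)=\Lim_\U\xi(\W_i).\]
By Manes' theorem, $M_n$ is compact Hausdorff with limits given by $\Lim$. Addition is continuous because $\Lim$ is additive, and the claim about convergence in $X$ is just \eqref{Support}.

It remains to prove metrisability, which we do by induction on $n$. If $\V$ concentrates on $X\cap M_n$ and $x\in X\cap M_n$ then, comparing degrees, $x$ occurs in $m(\V)$ iff $m(\V)=x$. Thus $X$ and $M_n$ induce the same second countable topology on $X\cap M_n$. Apart from possibly $\infty$, the rest of $M_n$ is a continuous image of a compact metrisable space, by \eqref{Decomposable}. So $M_n$ has a countable network. Being compact Hausdorff, it is metrisable, by \cite[Theorem 3.1.19]{Engelking}.
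\end{proof}

\section{Weighted Graphs}\label{WG}

We would like to represent divisors by matrices, with addition becoming direct sum. The idea is to identify matrices only up to permutations of the basis. In other words, we work with graphs.

\begin{dfn}
Let $C$ be a countable set of \emph{colours}. A \emph{graph} on a finite set $V$ is a family $g=(g_c)_{c\in C}$ of matrices $g_c:V\times V\to[0,1]$, each with at most one non-zero entry in every row and every column.
\end{dfn}

We view $g_c(u,v)>0$ as an edge from $u$ to $v$ with colour $c$ and weight $g_c(u,v)$. Isomorphisms must preserve colours and weights, while connectedness ignores the direction of edges. A graph is \emph{rigid} if it has no non-trivial automorphism. We can always enlarge $C$, giving the new colours weight $0$.

The graphs on $[n]=\{1,\ldots,n\}$ form a closed subset $Z_n$ of the cube $[0,1]^{C\times[n]\times[n]}$. Their isomorphism classes form the compact metrisable space
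\[\Gamma_n(C)=Z_n/S_n.\]
Disjoint union is a continuous map $\Gamma_k(C)\times\Gamma_l(C)\to\Gamma_{k+l}(C)$, which we write additively. So a \emph{multiple} $k\gamma$ is a disjoint union of $k$ copies of $\gamma$.

\begin{prp}\label{Extension}
Any continuous map into $\Gamma_n(C)$ from a closed subset of a metrisable space extends continuously to the whole space.
\end{prp}

\begin{proof}
By Tietze's theorem and averaging, equivariant maps into the cube extend from closed invariant subsets of metrisable $S_n$-spaces. The same is true of $Z_n$, as it is an equivariant retract of the cube. Indeed, a retraction is given by subtracting from each entry the largest other entry in its row or column and then taking the positive part. Thus $Z_n$ is an $S_n$-absolute retract.

Antonyan's theorem in \cite{Antonyan} says that if $G$ is a compact metrisable group and $Z$ is a $G$-absolute retract for metrisable spaces then $Z/G$ is an absolute retract. So $\Gamma_n(C)$ is an absolute retract and hence an absolute extensor.
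\end{proof}

Next we show that all graphs can be made connected and rigid at once, continuously, provided we first take many copies and allow the result to be a multiple. The combinatorial point is the familiar one behind minimal coset representatives for Young subgroups: two rearrangements of a finite sequence are related by exactly one permutation which keeps equal entries in order.

\begin{thm}\label{Rigidify}
For any $n$ and $C$, there are $k\geq1$, countable $C'\supseteq C$ and a continuous map $\Theta:\Gamma_n(C)\times[0,1]\to\Gamma_{kn}(C')$ such that, for all $\gamma$,
\begin{gather}
\label{Zero}\Theta(\gamma,0)=k\gamma.\\
\label{Positive}t>0\quad\Rightarrow\quad\Theta(\gamma,t)\text{ is a multiple of a rigid connected graph}.
\end{gather}
\end{thm}

\begin{proof}
Let $q=n!$, let $\Omega$ be the set of bijections $\omega:[q]\to S_n$ and let $k=|\Omega|$. Fix a metric $\rho\leq1$ on $Z_n$. For $g\in Z_n$ and $\omega\in\Omega$, let
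\[g^\omega=(\omega(1)g,\ldots,\omega(q)g)\in Z_n^q.\]
Given $t\in[0,1]$, we define a graph on $\Omega\times[n]$ with four kinds of edges.
\begin{enumerate}
\item\label{Old} The colours in $C$ form a copy of $\omega(1)g$ on each $\{\omega\}\times[n]$.
\item\label{Labels} For each $j\in[q]$, $c\in C$ and $u,v\in[n]$, a new colour gives every $(\omega,i)$ a loop of weight $t\cdot(\omega(j)g)_c(u,v)$.
\item\label{Units} For each $u,v\in[n]$, a new colour joins every $(\omega,u)$ to $(\omega,v)$ with weight $t$.
\item\label{Shuffles} For each $\tau\in S_q$, a new colour joins every $(\omega,i)$ to $(\omega\circ\tau,i)$ with weight
\[t\prod_{a<b,\ \tau(a)>\tau(b)}\rho\big(g^\omega_{\tau(a)},g^\omega_{\tau(b)}\big).\]
\end{enumerate}
All weights are continuous in $(g,t)$, and those of the edges leaving $(\omega,i)$ depend on $g$ and $\omega$ only through $g^\omega$.

For $\sigma\in S_n$, define $\omega\sigma\in\Omega$ by $(\omega\sigma)(j)=\omega(j)\sigma$. Then $(\sigma g)^\omega=g^{\omega\sigma}$ and $(\omega\circ\tau)\sigma=(\omega\sigma)\circ\tau$. Thus $(\omega,i)\mapsto(\omega\sigma,i)$ is an isomorphism from the graph built from $\sigma g$ to the graph built from $g$. So we obtain a continuous map $\Theta$ on isomorphism classes, and \eqref{Zero} is clear.

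Now fix $g$ and $t>0$, and let $H\subseteq S_n$ be the stabiliser of $g$. Each $\omega$ lists the elements of $S_n$ and hence linearly orders each coset $\sigma H$. Call this family of orders the \emph{pattern} of $\omega$. The product in \eqref{Shuffles} has one factor $\rho(\sigma g,\sigma'g)$ for each pair $\{\sigma,\sigma'\}$ which $\omega$ and $\omega\circ\tau$ list in opposite orders. This factor vanishes iff $\sigma H=\sigma'H$. So the weight in \eqref{Shuffles} is non-zero iff $\omega$ and $\omega\circ\tau$ have the same pattern. Any two elements of $\Omega$ differ by some $\tau$, the edges in \eqref{Units} connect each $\{\omega\}\times[n]$, and the other edges stay within these sets. Hence the components are precisely the sets $\Omega_p\times[n]$, where $\Omega_p$ consists of all $\omega$ with a given pattern $p$.

To specify $\omega$ is to assign a coset to each position, using every coset $|H|$ times, and to choose a pattern. The first choice is exactly what $g^\omega$ records. So $\omega\mapsto g^\omega$ is a bijection from $\Omega_p$ onto the set $S$ of all rearrangements of $(\sigma g)_{\sigma\in S_n}$. As $g^{\omega\circ\tau}=g^\omega\circ\tau$, these bijections identify every component with one and the same graph on $S\times[n]$. This graph is rigid, because the loops in \eqref{Labels} determine the first coordinate of a vertex and the loops in \eqref{Units} determine the second. This proves \eqref{Positive}.
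\end{proof}

\begin{thm}\label{Embedding}
For any divisor system on $Y$, there are a countable set $C$, integers $K\geq1$ and $k_y\geq1$, and pairwise non-isomorphic rigid connected graphs $(\gamma_y)_{y\in Y}$ such that the additive extension $\phi$ of
\[y\mapsto k_y\gamma_y\]
maps $M_n$ continuously into $\Gamma_{Kn}(C)$, for all $n\leq N$.
\end{thm}

\begin{proof}
We work up through the degrees, starting from $C=\emptyset$ and $K=1$. Say $\phi$ has been defined as required on the points of degree less than $n$, and is continuous on $M_l$ for all $l<n$. By additivity, $\phi$ is then defined on the closed set $F=M_n\setminus Y_n$. By \eqref{Decomposable} and compactness, addition is a quotient map from $\bigsqcup_{0<l<n}M_l\times M_{n-l}$ onto $F$, so $\phi$ is continuous on $F$. Proposition \ref{Extension} extends it to a continuous map
\[\psi:M_n\to\Gamma_{Kn}(C).\]

Take $k$ and $\Theta$ from Theorem \ref{Rigidify}, with $Kn$ in place of $n$. Also take continuous $t_0:M_n\to[0,1]$ with zero set $F$ and continuous $f_1,f_2,\ldots:M_n\to[0,1]$ separating points. Put $t_j=t_0f_j$, for $j\geq1$. For $D\in M_n$, let $\phi'(D)$ be the graph
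\[\Theta(\psi(D),t_0(D))\]
together with a loop of weight $t_j(D)$ at every vertex, using one further new colour for each $j\geq0$. Then $\phi'$ is continuous on $M_n$.

Define $\phi'=k\phi$ in lower degrees. By \eqref{Zero}, $\phi'=k\phi$ on $F$ as well, so $\phi'$ is the additive extension of its values on points. By \eqref{Positive}, $\phi'(y)$ is a multiple of a rigid connected graph $\gamma_y$, for each $y\in Y_n$. The last loops record the numbers $t_j(y)$. These distinguish $\gamma_y$ from the other new graphs and, as $t_0(y)>0$, from all the earlier ones. So we can replace $\phi$ by $\phi'$ and $K$ by $kK$, and continue until $n=N$.
\end{proof}

\section{The Rerooting Groupoid}\label{RG}

We now turn the vertices of these graphs into the units of a groupoid. Topologising rooted graphs so that moving the root is continuous is a standard device, as in the Ghys--Kenyon lamination (see \cite{Ghys}). The weights allow edges to fade away, so that one graph can converge to a union of several.

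\begin{center}
\textbf{In this section we fix a divisor system on $Y$.}
\end{center}

\begin{dfn}\label{Barycentric}
We extend any map $b$ from $Y$ to a compact convex set by
\[b(y_1+\cdots+y_s)=\sum_{i=1}^s\frac{d(y_i)}{n}\,b(y_i),\qquad\text{where }n=\sum_{i=1}^sd(y_i).\]
We call $b$ \emph{barycentric} if this extension is continuous on each $M_n$.
\end{dfn}

\begin{thm}\label{Realisation}
There is a second countable Hausdorff principal \'etale groupoid $R$, with compact unit space $P$ and uniformly finite orbits indexed by $Y$, such that
\begin{enumerate}
\item\label{Measures} the map taking $y$ to the uniform probability measure $\mu_y$ on its orbit is barycentric, for the weak* topology.
\item\label{Topology} in the orbit space, each $\V\in\beta Y$ converges precisely to the points occurring in its limit divisor.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\phi$, $K$ and $(\gamma_y)$ from Theorem \ref{Embedding} and let $P$ be the disjoint union of the vertex sets of the $\gamma_y$.

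Let $W$ be the countable set of finite words, including the empty word, in the letters $c$ and $c^{-1}$, for $c\in C$. For a graph $g$, let $g_w$ be the corresponding product of matrices, where $g_{c^{-1}}$ is the transpose of $g_c$. Then $g_{w^{-1}}$ is the transpose of $g_w$, and $g_w$ again has at most one non-zero entry in every row and column. So at most one path spelling $w$ starts at any vertex $v$. Put
\[h_w(g,v)=g_w(v,v)\qquad\text{and}\qquad h(g,v)=(h_w(g,v))_{w\in W}\in[0,1]^W.\]

We claim $h(g,v)$ determines the component of $v$, as a rooted graph, up to isomorphism. Indeed, a path spelling $w$ starts at $v$ iff $h_{ww^{-1}}>0$, in which case the product of its weights is $\sqrt{h_{ww^{-1}}}$. Two paths from $v$ spelling $w$ and $w'$ have the same end iff $h_{ww'^{-1}}>0$. Finally, the weight of the $c$-edge leaving the end of $w$ is the ratio of the products for $wc$ and $w$.

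As the $\gamma_y$ are connected, rigid and pairwise non-isomorphic, $h$ is therefore injective on $P$, and we identify $P$ with its image. Every component of a graph in $\phi[M_n]$ is isomorphic to some $\gamma_y$, and every $\gamma_y$ arises like this. Thus
\[P=\bigcup_{n\leq N}\{h(g,v):g\in Z_{Kn},\ [g]\in\phi[M_n],\ v\in[Kn]\}.\]
As $h$ is continuous in $g$, this shows that $P$ is compact and metrisable.

On the open set $P_w=\{p\in P:h_{ww^{-1}}(p)>0\}$, let $\theta_w(p)$ be the end of the path spelling $w$ from $p$. Then
\[h_{w'}(\theta_w(p))=h_{ww'w^{-1}}(p)\big/h_{ww^{-1}}(p),\]
so $\theta_w$ is a homeomorphism onto $P_{w^{-1}}$ with inverse $\theta_{w^{-1}}$. Moreover, $\theta_w$ and $\theta_{w'}$ agree precisely on the set where $h_{ww'^{-1}}>0$, which is open. So the germ of $\theta_w$ at $p$ is determined by the pair $(\theta_w(p),p)$. The groupoid of germs of these maps (see \cite[\S4]{Exel}) is thus the equivalence relation
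\[R=\{(\theta_w(p),p):w\in W,\ p\in P_w\},\]
with a basis given by the graphs of the restrictions of the $\theta_w$ to open sets. It is \'etale, principal and second countable, and it is Hausdorff as it maps continuously and injectively to $P\times P$. Its orbits are the vertex sets of the $\gamma_y$, which have size at most $KN$.

\begin{itemize}
\item[\eqref{Measures}] The graph $\phi(y)$ has $Kd(y)$ vertices, which $h$ distributes evenly over the orbit $y$. So if $D\in M_n$ and $g\in Z_{Kn}$ represents $\phi(D)$ then
\[\mu_D=\frac{1}{Kn}\sum_{v\in[Kn]}\delta_{h(g,v)}.\]
The right side is a continuous $S_{Kn}$-invariant function of $g$. As $\phi$ is continuous, so is $D\mapsto\mu_D$.

\item[\eqref{Topology}] If $\V$ has limit divisor $D$ then $\lim_\V\mu_y=\mu_D$, by \eqref{Measures}. Orbit size is constant $\V$-almost everywhere, so the limit of the counting measures is a positive multiple of $\mu_D$. By Proposition \ref{GroupoidMult}, $\V$ converges precisely to the orbits in its support, i.e.\ to those occurring in $D$.\qedhere
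\end{itemize}
\end{proof}

\section{Spectra}\label{Sp}

To return to C*-algebras, we need the following result of Clark from \cite{Clark} (see also \cite[Theorem 3.4]{ClarkAnHuef}). If $R$ is a second countable Hausdorff principal \'etale groupoid with $T_0$ orbit space, then sending each orbit $x$ to the regular representation on $\ell^2(x)$ is a homeomorphism from the orbit space onto the spectrum of $C^*(R)$.

\begin{thm}\label{Main}
For any second countable space $X$, the following are equivalent.
\begin{enumerate}
\item\label{IsSpectrum} $X$ is the spectrum of a separable subhomogeneous C*-algebra.
\item\label{HasMult} $X$ has a multiplicity function.
\item\label{IsOrbit} $X$ is the orbit space of an \'etale groupoid with uniformly finite orbits.
\item\label{IsPrincipal} $X$ is the orbit space of a second countable Hausdorff principal \'etale groupoid with uniformly finite orbits.
\end{enumerate}
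They remain equivalent if we require the algebra to be unital, the multiplicity function to be conservative and the unit spaces to be compact.
\end{thm}

\begin{proof}\
\begin{itemize}
\item[\eqref{IsSpectrum}$\Rightarrow$\eqref{HasMult}] This is Proposition \ref{AlgebraMult}.

\item[\eqref{HasMult}$\Rightarrow$\eqref{IsPrincipal}] Apply Theorem \ref{Realisation} to the divisor system on $Y$ from Proposition \ref{SystemExists}. The original topology on $X$ and the topology it inherits from the orbit space $Y$ have the same ultrafilter limits, so they coincide. In the conservative case $Y=X$ and we are done. Otherwise, the orbit $\infty$ is finite and hence closed, and we restrict $R$ to its complement.

\item[\eqref{IsPrincipal}$\Rightarrow$\eqref{IsSpectrum}] Finite orbits are closed, so Clark's theorem identifies $X$ with the spectrum of the separable algebra $C^*(R)$. The dimensions of the irreducible representations are the sizes of the orbits, which are bounded. If the unit space is compact then $C^*(R)$ is unital.

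\item[\eqref{IsPrincipal}$\Rightarrow$\eqref{IsOrbit}] This is trivial.

\item[\eqref{IsOrbit}$\Rightarrow$\eqref{HasMult}] This is Proposition \ref{GroupoidMult}.\qedhere
\end{itemize}
\end{proof}

Note that \eqref{IsOrbit}$\Rightarrow$\eqref{IsPrincipal} removes all isotropy and all non-Hausdorff behaviour from the groupoid without changing its orbit space. The closest earlier result is in \cite{CHR}, where a locally Hausdorff space is realised using a local homeomorphism from a Hausdorff space. Our spaces need not be locally Hausdorff, and accordingly our quotient map $P\to X$ is open but in general branched.

Multiplicity functions can fail to exist even on very simple spaces, for the same reason that a train track can fail to carry a positive transverse measure.

\begin{xpl}
Let $\mathbb{T}$ be $[0,1]$ with its ends identified and let $S(\theta)=\{0,\theta,1\}$, for $\theta\in\mathbb{T}$. Let $X=[0,1]\sqcup(\mathbb{T}\times\N)$. Call $O\subseteq X$ open if it meets both parts in open sets and, for each $x\in O\cap[0,1]$, it contains all $(\theta,n)$ with $n$ sufficiently large and $S(\theta)$ sufficiently close to $x$. So an ultrafilter along which $n\to\infty$ and $\theta\to\theta_0$ converges precisely to the points of $S(\theta_0)$. This space is compact, locally compact, second countable and $T_1$, and no ultrafilter has more than three limits.

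Say $X$ were the spectrum of a unital subhomogeneous algebra $A$. The Dauns--Hofmann theorem, applied to the quotient with spectrum $[0,1]$, gives self-adjoint $a\in A$ with $\pi_x(a)=x1$, for all $x\in[0,1]$. Taking limits as in Proposition \ref{AlgebraMult}, we find $n$ such that the spectrum of $\pi_{(\theta,n)}(a)$ is within Hausdorff distance $\frac1{10}$ of $S(\theta)$, for all $\theta$. The normalised trace is continuous along this circle, as ultrafilters on it have unique limits. So the proportion $\alpha(\theta)$ of eigenvalues below $\frac14$ is continuous and rational, hence constant, on $[\frac12,1]$. Likewise the proportion $\beta(\theta)$ of eigenvalues above $\frac34$ is constant on $[0,\frac12]$. But $\alpha(1)+\beta(0)=1$ while $\alpha(\frac12)+\beta(\frac12)<1$. Thus $X$ has no conservative multiplicity function.
\end{xpl}

Our construction preserves the proportions in Definition \ref{Barycentric}, but the factors $k_y$ may change the multiplicities themselves. Some such change is unavoidable.

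\begin{xpl}
Let $Q=[-1,1]^\N$ and let $Q^{(2)}=Q^2/S_2$. Define a divisor system by
\[M_1=Q\qquad\text{and}\qquad M_2=Q^{(2)}\times[0,1],\]
where $(\{q,q'\},0)$ is the sum of the points $q$ and $q'$. So the points of degree $2$ form the connected set $U=Q^{(2)}\times(0,1]$. Theorem \ref{Realisation} topologises $X=Q\sqcup U$ as the spectrum of a unital subhomogeneous algebra, with $U$ open, and the limit divisors form a conservative multiplicity function $m$ on $X$.

Say $m$ came from a unital algebra $A$ as in Proposition \ref{AlgebraMult}, with any dimensions at all. Limits within $U$ have multiplicity one, so the dimension is locally constant on $U$ and hence takes a single value $n$ there. The ideal with spectrum $U$ is then the section algebra of a locally trivial bundle of $n\times n$ matrices, by \cite{Fell61} or \cite{TomiyamaTakesaki}.

Take self-adjoint $a_i\in A$ with $\pi_q(a_i)=q_i1$, for all $q\in Q$. For $v$ in the unit ball $B\subseteq Q$ of $\mathbb{R}^{n^2+1}$, let
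\[a(v)=\sum_iv_ia_i\qquad\text{and}\qquad u(v,t)=(\{v,-v\},t).\]
If $v_j\to v$ are unit vectors and $t_j\to0$ then $u(v_j,t_j)\to v$ in $X$, while $\pi_v(a(v))=1$. As the norm is lower semicontinuous on the spectrum, we can therefore fix $t>0$ such that $\pi_{u(v,t)}(a(v))\neq0$, for all unit vectors $v$. The bundle is trivial over the compact contractible set $u(B,t)$. After trivialising it, $v\mapsto\pi_{u(v,t)}(a(v))$ is a continuous odd map from the $n^2$-sphere to the non-zero self-adjoint $n\times n$ matrices. This contradicts the Borsuk--Ulam theorem.
\end{xpl}

\section{Traces}\label{Tr}

For a separable unital subhomogeneous algebra $A$, the tracial states form a metrisable Choquet simplex $T(A)$. Its extreme points are the normalised traces of the irreducible representations. We finish by showing that our construction realises every simplex of this kind, and by determining which simplices these are.

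First we note that a divisor system determines at most one simplex. The argument is the standard one for extending functions from the closure of the extreme boundary $\partial\Delta$ (compare \cite{Effros}).

\begin{lem}\label{UniqueSimplex}
Say $Y$ has a divisor system and $b:Y\to\partial\Delta$ and $b':Y\to\partial\Delta'$ are barycentric bijections, for metrisable Choquet simplices $\Delta$ and $\Delta'$. Then there is an affine homeomorphism $\Delta\to\Delta'$ taking $b(y)$ to $b'(y)$, for all $y\in Y$.
\end{lem}

\begin{proof}
Let $M=\bigsqcup_{n\leq N}M_n$. Let $\mathcal{A}$ be the space of continuous real functions on $M$ which are determined by their values on $Y$ through the formula in Definition \ref{Barycentric}. The map $f\mapsto f\circ b$ is a unital order embedding of the continuous affine functions on $\Delta$ into $\mathcal{A}$. It suffices to show that it is onto, for then both $\Delta$ and $\Delta'$ are the state space of $\mathcal{A}$, with $b(y)$ and $b'(y)$ corresponding to evaluation at $y$.

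Each $x\in\Delta$ is the barycentre of a unique probability measure $\nu_x$ on $\partial\Delta$, and $x\mapsto\nu_x$ is affine and Borel (see \cite[\S\S10--11]{Phelps}). By uniqueness, any element of $\mathcal{A}$ is constant on the fibres of $b:M\to\Delta$. So it has the form $e\circ b$, where $e$ is continuous on the compact set $B=b[M]\supseteq\partial\Delta$ and $e(z)=\nu_z(e)$, for all $z\in B$. Thus $f(x)=\nu_x(e)$ defines an affine extension of $e$ to $\Delta$.

If $\nu$ is any probability measure on $B$ with barycentre $x$ then $\int\nu_z\,d\nu(z)=\nu_x$, again by uniqueness, and hence $\nu(e)=f(x)$. If $x_j\to x$ then this applies to every cluster point $\nu$ of $(\nu_{x_j})$, so $f(x_j)\to f(x)$. Thus $f$ is continuous.
\end{proof}

For $R$ as in Theorem \ref{Realisation}, the normalised trace of the representation on the orbit $y$ is $\mu_y\circ E$, where $E:C^*(R)\to C(P)$ is the canonical expectation. Hence
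\begin{equation}\label{GroupoidTraces}
y\mapsto\mu_y\circ E\quad\text{is a barycentric bijection from $Y$ onto }\partial T(C^*(R)).
\end{equation}

\begin{cor}
Every separable unital subhomogeneous C*-algebra $A$ has the same spectrum and the same trace simplex as $C^*(R)$, for some principal \'etale groupoid $R$ with compact unit space and uniformly finite orbits.
\end{cor}

\begin{proof}
Apply Proposition \ref{AlgebraMult}, Proposition \ref{SystemExists} and Theorem \ref{Realisation}. The spectra agree as in Theorem \ref{Main}. By \eqref{tauLim}, the normalised traces give a barycentric bijection $\widehat{A}\to\partial T(A)$, so the simplices agree by \eqref{GroupoidTraces} and Lemma \ref{UniqueSimplex}.
\end{proof}

We can not expect $A$ itself to be isomorphic to $C^*(R)$, as even homogeneous algebras can fail to have a Cartan subalgebra (see \cite[\S2.2]{LiRenault}).

\begin{thm}\label{Simplices}
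A metrisable Choquet simplex $\Delta$ is the trace simplex of a separable unital subhomogeneous C*-algebra iff there are $L\geq1$ and closed faces
\[\emptyset=\Delta_0\subseteq\Delta_1\subseteq\cdots\subseteq\Delta_r=\Delta\]
such that, for $1\leq j\leq r$, every point of $\overline{\partial\Delta_j}\setminus\partial\Delta_j$ is an average of $L$ not necessarily distinct points of $\partial\Delta_{j-1}$.
\end{thm}

\begin{proof}
Say $\Delta=T(A)$ and the irreducible representations of $A$ have dimension at most $r$. Those of dimension at most $j$ form a closed subset of $\widehat{A}$, by \cite[3.6.3]{Dixmier}. Let $\Delta_j$ be the closed face of traces factoring through the corresponding quotient. Any limit of points of $\partial\Delta_j$ is the normalised trace of a unital representation of some dimension $n\leq j$. If it is not extreme then this representation is reducible, so its summands have dimension less than $j$. Their weights are multiples of $1/n$, so we can take $L=r!$.

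Conversely, given such faces, let $Y=\partial\Delta$ and let $\ell(y)$ be the least $j$ with $y\in\Delta_j$. Set $d(y)=L^{\ell(y)}$ and $N=L^r$, and extend the inclusion $b:Y\to\Delta$ as in Definition \ref{Barycentric}. The extreme points of a simplex are affinely independent, so $b$ is injective on each $M_n$. We give $M_n$ the topology it inherits from $\Delta$, which makes addition continuous.

To see that $M_n$ is compact, first note that any $z\in\overline{\partial\Delta_j}$ equals $b(D)$, for some divisor $D$ of degree $L^j$. Indeed, if $z$ is extreme then we can take $D=L^{j-\ell(z)}z$. Otherwise $z$ is the average of $y_1,\ldots,y_L\in\partial\Delta_{j-1}$ and we can take
\[D=\sum_{i=1}^LL^{j-1-\ell(y_i)}y_i.\]
Now any sequence in $M_n$ has a subsequence $(y^k_1+\cdots+y^k_s)_k$ in which $s$ and each $j_i=\ell(y^k_i)$ are constant and each $(y^k_i)_k$ converges in $\Delta$. Writing these limits as $b(D_i)$, with $d(D_i)=L^{j_i}$, we see that the subsequence converges to $D_1+\cdots+D_s\in M_n$.

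So we have a divisor system for which $b$ is a barycentric bijection onto $\partial\Delta$. Taking $R$ from Theorem \ref{Realisation}, it follows from \eqref{GroupoidTraces} and Lemma \ref{UniqueSimplex} that $\Delta$ is affinely homeomorphic to $T(C^*(R))$.
\end{proof}

When $r=1$, the condition says that $\partial\Delta$ is closed, and we recover the identification of metrisable Bauer simplices with the trace simplices of separable unital commutative algebras.

Let us end with the limits of the method. Separability is needed to make the divisor spaces metrisable, which Proposition \ref{Extension} requires. Bounded degree is needed to make the induction in Theorem \ref{Embedding} stop, as each step multiplies the number of vertices. So we make no claim about non-separable algebras or about liminal algebras in general.

\end{document}
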